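# Bertrand's theorem on curved spaces from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros, Enciso, Herranz and Ragnisco showed that a spherically symmetric natural Hamiltonian with Bertrand's closed-orbit property belongs to one of Perlick's two families, has an intrinsic Kepler or oscillator potential, and is superintegrable. We give a short, self-contained proof of the whole theorem, including Perlick's classification. It rests on one exact identity, $\ddot y+\beta^2y=f''(x)\,\dot x^3$. Integrating the identity between two apsides gives $f''=0$, which is the classification. The identity then becomes $\ddot y+\beta^2y=0$, which gives the Runge–Lenz vector and tensor for both families at once.

## 1. The theorem and its earlier proofs

### Setting

Let $M=(r_1,r_2)\times S^2$, with
$$g=h(r)^2dr^2+r^2g_{S^2},\qquad H=\tfrac12\|p\|_g^2+V(r),$$
where $h>0$ and $V$ are smooth. We identify $M$ with a shell in $\mathbb R^3$ by $\mathbf q=r\mathbf u$, $|\mathbf u|=1$, and put $\mathbf L=\mathbf q\times\mathbf p$ and $J=|\mathbf L|$.

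An orbit is *bounded* if it stays in a compact subset of $M$, and *circular* if $r$ is constant on it. The hypothesis appears in [1] in two forms, Bertrand's and Perlick's. We allow either.

* **(B)** There is a stable circular orbit, and every bounded orbit is periodic. (Of stability we use only that some nearby noncircular orbit is bounded.)
* **(P)** A circular orbit passes through every point, and every orbit starting sufficiently near a circular one is periodic.

We use the following notions from [1].

* Let $x(r)$ be a primitive of $-h/r^2$, so that $x$ is a radial harmonic function. The *intrinsic Kepler* and *oscillator potentials* are $G+kx$ and $G+kx^{-2}$, where $G,k$ are constants and any primitive may be used.
* A *conserved vector* or *tensor* is a momentum-dependent vector or tensor field whose components in the coordinates $\mathbf q$ are first integrals. It is *nontrivial* if it is not a function of $H$ and $\mathbf L$. A *generalized Runge–Lenz vector* is a nontrivial conserved vector.
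* $H$ is *geometrically superintegrable* on an open set if its vector field is tangent there to a locally trivial fibration by isotropic circles that has a *polar foliation*. This is a foliation whose tangent spaces are the symplectic orthogonals of the fibres.

**Theorem.** *Assume* (B) *or* (P). *There are coprime positive integers $n,m$ such that the following hold with $\beta=n/m$.*

**(i)** *For some constants $K,D,G$ and $\kappa>0$, either*
$$h^2=\frac1{\beta^2(1+Kr^2)},\qquad V=G-\kappa\sqrt{r^{-2}+K},\tag{I}$$
*or, with $\Delta=(1-Dr^2)^2-Kr^4$,*
$$h^2=\frac{2\,(1-Dr^2\pm\sqrt\Delta)}{\beta^2\Delta},\qquad V=G\pm\frac{\kappa r^2}{1-Dr^2\pm\sqrt\Delta}.\tag{II}$$

**(ii)** *$V$ is an intrinsic Kepler potential in case* (I) *and an intrinsic oscillator potential in case* (II).

**(iii)** *$H$ is superintegrable, in the following senses.*

* **(a)** *The bounded orbits are periodic and fill an open set $\Omega\subset T^*M$. The system is geometrically superintegrable on $\Omega$ if $m=1$, and on $\Omega$ minus the circular orbits if $m>1$.*
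* **(b)** *There is a generalized Runge–Lenz vector on $M$ itself, hence on any $n$-fold cover of $M$. There is also a rotation-equivariant one of unit length on an $n$-fold cover of the set $N\subset T^*M$ filled by the noncircular orbits with $J\ne0$.*
* **(c)** *There is a nontrivial conserved symmetric tensor $\mathbf C$ of rank $n$ on all of $T^*M$. It is polynomial in the momenta, and $H,L_1,L_2,L_3,C_{1\dots1}$ are functionally independent.*

This is the main theorem of [1], with some additions in (b) and (c). The exception for circular orbits in (a) is not mentioned in [1], but the statement is false without it. Section 6 proves this and compares the two wordings.

### Previous proofs

The classification (i) is due to Darboux [6] for analytic surfaces of revolution, and to Perlick [10] in the form above. See also Santoprete [12]. Zagryadskii, Kudryavtseva and Fedoseev [13] gave a complete treatment in the smooth case under several versions of the hypothesis. To my knowledge, all these proofs carry an expansion about a circular orbit beyond the linear approximation, and then solve the resulting higher-order differential equation. The short Euclidean proofs [4, 5, 9] use the fact that the linear approximation already forces a power law. That is no longer true when the metric is unknown.

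The paper [1] quotes (i) from [10] and (ii) from [2]. For (iii) it integrates the orbit equation separately for each family. It then uses Chebyshev polynomials and branches of inverse trigonometric functions to globalize Fradkin's vector [7], and it invokes a theorem of Fassò for (a).

Riglioni [11] and Kuru, Negro and Ragnisco [8] found a simpler source of extra integrals. They multiply powers of two complex functions whose phases turn at commensurable rates, and take real and imaginary parts. They carry this out for type I. Type II is related to type I by coupling constant metamorphosis [11] or by Darboux inversion [3]. All these arguments start from the explicit list (I), (II).

### What is new

The new ingredient is identity (5) below, together with its use for both halves of the theorem.

* One integration by parts replaces the higher-order expansion.
* Part (ii) comes out directly, and (i) follows from it by solving a linear equation.
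* Part (iii) needs neither the list (I), (II), nor a case distinction, nor a quadrature.

The other ingredients are borrowed. The variable $x$ and the rationality argument of Section 3 go back to Clairaut, Bertrand and Darboux. Testing against a sine is Sturm's comparison argument, and the product of complex phases is the device of [8, 11]. The proof assumes only basic ODE theory and the fact that a free smooth circle action defines a principal bundle.

## 2. The equations of motion

The coordinate $x$ ranges over an open interval $I$. Regard $V$ and $W=1/(2r^2)$ as functions of $x$, and let a prime denote $d/dx$. Then
$$W'=\frac1{rh}>0,\qquad H=\tfrac12(p_r/h)^2+J^2W+V.\tag{1}$$
Let $X=r^2\,d/dt$, that is, $r^2$ times the Hamiltonian vector field. Since $p_r/h$ is the momentum conjugate to radial arclength, Hamilton's equations give
$$Xx=-p_r/h,\qquad X^2x=-V'-J^2W',\qquad X\mathbf u=\mathbf L\times\mathbf u,\qquad X\mathbf L=0.\tag{2}$$
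If $J\ne0$, then $\mathbf u$ turns in the plane $\mathbf L^\perp$, and its polar angle $\varphi$ satisfies $X\varphi=J$. **A dot always denotes $d/d\varphi=J^{-1}X$.** Thus $\ddot{\mathbf u}=-\mathbf u$ and
$$\ddot x=-W'(x)-V'(x)/J^2.\tag{3}$$
Put $\mu=-V'/W'$, so that $X^2x=W'\,(\mu-J^2)$. The circular orbits at $x=c$ are those with $J^2=\mu(c)$.

## 3. The linear approximation

**Lemma 1.** *There is a rational number $\beta>0$ such that, on all of $I$,*
$$V'<0\qquad\text{and}\qquad W''-\frac{V''}{V'}\,W'=\beta^2.\tag{4}$$
*Moreover, every open subinterval of $I$ contains an arc $x(\varphi)$, $0\le\varphi\le\pi/\beta$, that solves* (3) *for some $J$ and has $\dot x=0$ at both ends and $\dot x>0$ in between.*

*Proof.* Consider the open set $S=\{c\in I:\mu(c)>0,\ \mu'(c)<0\}$.

*Step 1: $S$ is not empty.* Either hypothesis provides a periodic noncircular orbit. Let $x_-<x_+$ be the extreme values of $x$ on it. At these points $X^2x\neq0$, since otherwise the orbit would be circular by uniqueness. Hence $\mu(x_-)>J^2>\mu(x_+)$. Apply the mean value theorem between $x_-$ and the first later point where $\mu=J^2$. This gives a point of $S$.

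*Step 2: the apsidal angle is locally constant.* Fix $c_0\in S$. For $(c,\varepsilon)$ near $(c_0,0)$, let $x(\varphi)$ solve (3) with
$$J^2=\mu(c),\qquad x(0)=c-\varepsilon,\qquad \dot x(0)=0.$$
With $U=W+V/J^2$ we have $\ddot x=-U'(x)$ and $U'=W'(1-\mu/J^2)$. So $U'(c)=0$, and we may define $\beta(c)>0$ by
$$\beta(c)^2=U''(c)=-W'(c)\,\mu'(c)/\mu(c).$$
These orbits are periodic. Under (P) this is the hypothesis. Under (B) it holds because conservation of $\frac12\dot x^2+U$ traps them near $c$.

Let $\xi$ solve
$$\ddot\xi+U''(x(\varphi))\,\xi=0,\qquad \xi(0)=0,\quad\dot\xi(0)=1.$$
For $\varepsilon=0$ its first positive zero is $\pi/\beta(c)$. The zeros of $\xi$ are simple, so the first positive zero $\Phi(c,\varepsilon)$ exists and is continuous near $(c_0,0)$.

For $\varepsilon>0$ we have $\ddot x(0)>0$, and $\dot x=\ddot x(0)\,\xi$ because both sides solve the same linear initial value problem. So on $[0,\Phi]$ the function $x$ increases from one turning point to the next. By reversibility its least period is $2\Phi$. The orbit closes after a whole number of turns, so $\Phi\in\pi\mathbb Q$.

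Being continuous, $\Phi$ is therefore constant on a small rectangle $|c-c_0|<\delta$, $0<\varepsilon<\delta$, and hence also on its edge $\varepsilon=0$. Thus $\beta(c)$ is rational and locally constant on $S$. Letting $\varepsilon\to0$ gives the required arcs arbitrarily near $c_0$.

*Step 3: $S=I$.* On a component $S_0$ of $S$, the number $\beta$ is constant and $(\log\mu)'=-\beta^2/W'$. The right side is continuous on all of $I$. At an endpoint of $S_0$ inside $I$ we would therefore still have $\mu>0$ and $\mu'<0$, which is impossible because $S$ is open. So $S_0=I$.

Finally, $\mu>0$ means $V'<0$, and $(\log\mu)'=V''/V'-W''/W'$ gives (4). ∎

Write $\beta=n/m$ in lowest terms.

## 4. The identity and the classification

Put
$$f=|V'|^{-1/3},\qquad y=f(x)\,\dot x.$$

**Lemma 2.** *Along every orbit with $J\neq0$,*
$$\boxed{\ \ddot y+\beta^2y=f''(x)\,\dot x^3\ }\tag{5}$$
*Consequently $f''=0$ on $I$.*

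*Proof.* Differentiate (3), and then use (4) and (3):
$$\dddot x=-\Big(W''+\frac{V''}{J^2}\Big)\dot x
=-\beta^2\dot x-\frac{V''}{V'}\Big(W'+\frac{V'}{J^2}\Big)\dot x
=-\beta^2\dot x+\frac{V''}{V'}\,\dot x\ddot x.$$
Therefore
$$\ddot y=f''\dot x^3+3f'\dot x\ddot x+f\,\dddot x
=f''\dot x^3-\beta^2y+\Big(3f'+\frac{V''}{V'}f\Big)\dot x\ddot x.$$
The last bracket vanishes by the choice of $f$. This proves (5).

Now take an arc from Lemma 1, multiply (5) by $\sin\beta\varphi$, and integrate. Since $y$ vanishes at both ends,
$$\int_0^{\pi/\beta}f''(x)\,\dot x^3\sin\beta\varphi\;d\varphi
=\Big[\dot y\sin\beta\varphi-\beta y\cos\beta\varphi\Big]_0^{\pi/\beta}=0.$$
The weight $\dot x^3\sin\beta\varphi$ is positive on $(0,\pi/\beta)$, so $f''$ vanishes somewhere on the arc. Every open subinterval of $I$ contains such an arc. By continuity, $f''=0$. ∎

**Proof of (ii).** The function $f$ is affine and positive, and $V'=-f^{-3}$. If $f$ is constant, then $V=G+kx$. Otherwise, shift $x$ so that $f$ is a multiple of $x$. Then $x\ne0$ on $I$ and $V=G+kx^{-2}$. ∎

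**Proof of (i).** It remains to solve the linear equation (4) for $W$.

In the Kepler case it reads $W''=\beta^2$. After a shift of $x$,
$$r^{-2}=2W=\beta^2x^2-K.$$
By (1), $1/(rh)=\beta^2x>0$. Hence $\beta x=\sqrt{r^{-2}+K}$, and (I) follows. Here $\kappa>0$ because $V'<0$.

In the oscillator case it reads $W''+3W'/x=\beta^2$, with general solution $W=\beta^2x^2/8+c_1+c_2x^{-2}$. Put $v=\beta^2x^2/2$ and rename the constants. Then $r^{-2}=2W$ becomes
$$\tfrac12(v+K/v)=r^{-2}-D,$$
and therefore
$$xW'=\tfrac12(v-K/v)=\pm\sqrt{(r^{-2}-D)^2-K}=\pm r^{-2}\sqrt\Delta.$$
The sign is constant because $xW'\ne0$. Adding the two equations, and then using (1), gives
$$v=\frac{1-Dr^2\pm\sqrt\Delta}{r^2},\qquad h^2=\frac1{(rW')^2}=\frac{r^2x^2}{\Delta}=\frac{2r^2v}{\beta^2\Delta}.$$
Finally, $V=G\pm\kappa/v$ for some constant $\kappa$. Since $xV'=\mp2\kappa/v$ and $xW'$ have opposite signs, $\kappa>0$. This is (II). ∎

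In Euclidean space $x=1/r$ and $W=x^2/2$, so (4) makes $f$ a multiple of $x^{(\beta^2-1)/3}$. This is affine only for $\beta=1$ and $\beta=2$, which is Bertrand's original theorem.

## 5. Superintegrability

By Lemma 2, $\ddot y=-\beta^2y$ on every orbit with $J\ne0$. Also $\ddot{\mathbf u}=-\mathbf u$. So the smooth functions
$$\zeta=-(\dot y+i\beta y)\in\mathbb C,\qquad \mathbf z=\mathbf u+i\dot{\mathbf u}\in\mathbb C^3$$
on $\{J\ne0\}\subset T^*M$ rotate uniformly:
$$\dot\zeta=i\,\frac nm\,\zeta,\qquad \dot{\mathbf z}=-i\,\mathbf z.\tag{6}$$
Note that $\zeta=0$ exactly when $\dot x=\ddot x=0$, that is, on the circular orbits. Let $w(x)$ be a primitive of $f$. Then $w$ is strictly increasing and $y=\dot w$.

**Proof of (a).** By conservation of energy, a bounded orbit lies in a compact subset of $T^*M$, so it is a complete trajectory of $X$. It has $J\ne0$. Otherwise $X^2x=-V'$ would have a positive lower bound, and $x$ would be unbounded.

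For $J\ne0$ the quantity $w_0=w+\dot y/\beta^2$ is conserved, and
$$w=w_0+\beta^{-2}\operatorname{Re}\zeta.$$
By (6), an orbit is bounded exactly when both numbers $w_0\pm\beta^{-2}|\zeta|$ lie in the open interval $w(I)$. Hence $\Omega$ is open.

A point of $\Omega$ is determined by $(\mathbf L,w_0,\mathbf u,\zeta)$. Under the flow of $J^{-1}X$, the first two entries are constant, $\mathbf u$ has least period $2\pi$, and $\zeta$ is zero or has least period $2\pi m/n$. Since $m$ and $n$ are coprime, every noncircular orbit in $\Omega$ has least period $2\pi m$. Every circular one has least period $2\pi$.

The flow is thus a smooth action of the circle $\mathbb R/2\pi m\mathbb Z$ on $\Omega$, and it is free on the open set named in (a). There its orbits are the fibres of a principal circle bundle. They are isotropic because they are one-dimensional. The symplectic orthogonal of $X$ is $\ker dH$, and $dH\ne0$ because $X\ne0$. So the energy levels form the polar foliation. ∎

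**Proof of (c).** By (6), $\zeta^m\mathbf z^{\otimes n}$ is conserved. Hence so is the symmetric tensor
$$\mathbf C=J^{\,2m+2\lfloor n/2\rfloor}\,\operatorname{Re}\big(\zeta^m\,\mathbf z^{\otimes n}\big).\tag{7}$$
To see that it extends to $J=0$, write
$$J^2\zeta=-X^2w-(iJ)\,\beta Xw,\qquad \mathbf z=\mathbf u-(iJ)^{-1}\,\mathbf L\times\mathbf u.$$
By (2), $Xw=-fp_r/h$ and $X^2w=f'p_r^2/h^2-f\,(V'+J^2W')$. These functions, like $\mathbf u$, $\mathbf L\times\mathbf u$ and $J^2$, are real polynomials in $\mathbf p$ with coefficients smooth on $M$.

Expand $(J^2\zeta)^m\mathbf z^{\otimes n}$ in powers of $iJ$. Its real part consists of the even powers, whose exponents are at least $-2\lfloor n/2\rfloor$. So $\mathbf C$ is polynomial in $\mathbf p$ and smooth on all of $T^*M$. By continuity it is conserved everywhere.

For independence, rotate each point of $\{J\ne0\}$ through an angle $\alpha$ about its own vector $\mathbf L$. This fixes $H$, $\mathbf L$ and $\zeta$, and multiplies $\mathbf z$ by $e^{-i\alpha}$. It preserves the dense open set $\{Jp_rz_1\ne0\}$, on which $\zeta\ne0$. Along each rotation circle in this set, $C_{1\dots1}$ is a positive constant times
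$$\operatorname{Re}\big(e^{-in\alpha}\zeta^mz_1^n\big).$$
The $\alpha$-derivative of this function has only finitely many zeros on the circle. So $\mathbf C$ is nontrivial, and on a dense open set $dC_{1\dots1}$ is not a combination of $dH,dL_1,dL_2,dL_3$.

These last four forms are independent where $Jp_r\ne0$. Indeed, $\mathbf L$ is a submersion there and does not depend on $p_r$, while $\partial H/\partial p_r\ne0$. ∎

For $h=1$ and $V=-1/r$, formula (7) is exactly the classical Runge–Lenz vector $\mathbf p\times\mathbf L-\mathbf u$.

**Proof of (b).** The vector with components $A_j=C_{j1\dots1}$ is smooth on $T^*M$, conserved, and nontrivial by (c). It pulls back to any cover of $M$.

For the second assertion, note that $N=\{J\ne0,\ \zeta\ne0\}$. It has the $n$-fold cover
$$\widetilde N=\big\{(\nu,\sigma)\in N\times\mathbb C:\ \sigma^n=\big(\zeta(\nu)/|\zeta(\nu)|\big)^m\big\}.$$
By (6), the lifted flow satisfies $\dot\sigma=i\sigma$. Hence
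$$\mathbf a=\operatorname{Re}(\sigma\mathbf z)$$
is conserved. It has unit length because $|\sigma|=1$ and $\mathbf u,\dot{\mathbf u}$ are orthonormal. Rotations lift to $\widetilde N$ by fixing $\sigma$, and $\mathbf a$ is equivariant. It is nontrivial because rotations about $\mathbf L$ move it. ∎

This completes the proof of the Theorem.

## 6. Comparison with the wording in [1]

**The constant $\kappa$.** In [1] the potentials are given up to a multiplicative constant, and the printed formulas correspond to $\kappa=-1$. With $H=\frac12\|p\|_g^2+V$, the existence of circular orbits forces $\kappa>0$, as shown above.

**Circular orbits in (a).** Suppose $m>1$. A noncircular orbit near a circular one winds $m$ times before it closes, so it meets a small transversal to the circular orbit in $m$ distinct points. The fibres of a smooth fibration meet a sufficiently small transversal at most once. So no open set fibred by orbits can contain a circular orbit, and the set in (a) is the largest possible.

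This case does occur. For $h=2$ and $V=-1/r$, take $x=2/r$. Then (3) reads $\ddot x+x/4=1/(2J^2)$, so (B) and (P) hold with $\beta=1/2$.

**The cover in (b).** The statement in [1] asks for a generalized Runge–Lenz vector on an $n$-fold cover of $M$. Since $M$ is simply connected, such a cover consists of $n$ copies of $M$. The literal statement is therefore the first sentence of (b).

The vector that [1] sets out to construct is Fradkin's unit vector pointing to a pericentre, and this is our $\mathbf a$. Indeed, at a pericentre $y=0$ and $\dot y<0$, so $\zeta>0$ and $\sigma^n=1$. The $n$ values of $\mathbf a$ are then $\mathbf u$ and its rotations through multiples of $2\pi/n$. On a bounded orbit these are the directions of all the pericentres.

For $n>1$ this vector cannot be made single-valued and equivariant on copies of $M$. The rotation through $2\pi/n$ about $\mathbf L$ maps a bounded orbit to itself, so it would have to fix the vector. The cover must therefore be taken in phase space, as in the second sentence of (b). Both readings of the statement are thus proved.
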